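\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}

\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pt}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}

\title[Quasi-positive holomorphic sectional curvature]{The deformation problem for quasi-positive holomorphic sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a compact K\"ahler manifold whose holomorphic sectional curvature is nonnegative, and positive at some point, we consider the question whether a small perturbation of the metric makes it positive everywhere. The answer is negative. In every genus at least two we construct a curve such that the Weil-Petersson metric on the moduli space of stable bundles of rank two with fixed odd determinant has positive holomorphic sectional curvature on a dense Zariski open set, but is not a $C^2$ limit of K\"ahler metrics with positive holomorphic sectional curvature. This gives Fano examples in all dimensions at least three. Within a fixed K\"ahler class there is also an example of dimension two. Furthermore, we show that the perturbation does exist if the curvature is positive along an ample divisor.
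\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Given a compact K\"ahler manifold $(X,g)$ with curvature tensor $R$, we write
\[
  H(V)=R(V,\ol V,V,\ol V),\qquad V\in T^{1,0}X,
\]
so that $H(V)/|V|^4$ is the holomorphic sectional curvature. We say that $H>0$ at a point if $H(V)>0$ for all $V\neq0$ at this point. The curvature is called {\em quasi-positive} if $H\geq0$ everywhere and $H>0$ at some point. The {\em deformation problem} asks whether such a metric can be perturbed to a K\"ahler metric with $H>0$ at all points.

If $C$ is a compact Riemann surface of genus $\gamma\geq2$, we denote by $M_C$ the moduli space of stable bundles of rank two on $C$ with a fixed determinant of odd degree. It is a Fano manifold of dimension $3\gamma-3$ with $b_2=1$ \cite{Ra73}. The $L^2$ inner product of harmonic Kodaira-Spencer forms defines a K\"ahler metric on $M_C$, the Weil-Petersson metric. With this notation we have:

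\begin{theorem}\label{thm:main}
For every $\gamma\geq2$ there is a compact Riemann surface $C$ of genus $\gamma$ such that the Weil-Petersson metric $g$ on $M_C$ has the following properties.
\begin{enumerate}
\item[(i)] $H\geq0$ everywhere, and $H>0$ outside a closed algebraic subset of dimension $\gamma-1$.
\item[(ii)] Some $C^2$ neighborhood of $g$ contains no K\"ahler metric of positive holomorphic sectional curvature. More precisely, if K\"ahler metrics $g_\nu$ of positive holomorphic sectional curvature converge uniformly to $g$, then the maxima of their scalar curvatures tend to infinity.
\end{enumerate}
\end{theorem}

For $\gamma=2$ the manifold $M_C$ is a smooth intersection of two quadrics in $\mathbb P^5$ \cite{Ne68}. Its products with projective spaces yield:

\begin{corollary}\label{cor:alldim}
In every dimension $n\geq3$ there is a Fano manifold with a K\"ahler metric that has $H>0$ on a dense Zariski open set and satisfies {\rm(ii)}.
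\end{corollary}

The obstruction lies on a flat, totally geodesic elliptic curve $A$ in $M_C$. It is classical that flat totally geodesic tori prevent curvature from becoming positive to first order, cf.\ \cite{BDS72,St87}. This does not prove (ii), because a perturbation gives $A$ a second fundamental form, whose square enters the Gauss equation with a positive sign. We show that more than this gain is lost in suitable directions near the tangent lines of $A$, provided the curvature of the normal bundle satisfies the integral inequality \eqref{eq:criterion}. In our case the normal bundle is a summand of a first direct image, and its curvature is given by a Green operator. This turns \eqref{eq:criterion} into an inequality for holomorphic forms on an infinite covering of $C$, which we prove when $C$ is close to a certain degenerate curve.

For other curvature conditions the deformation problem has a long history. A Riemannian metric of quasi-positive Ricci curvature can be deformed to one of positive Ricci curvature by Aubin \cite{Au70} and Ehrlich \cite{Eh76}, and quasi-positive bisectional curvature becomes positive under the K\"ahler-Ricci flow \cite{Mo88}. For the sectional curvature Wilking \cite{Wi02} found counterexamples, which rest on the fundamental group. No argument of this kind is available here. Manifolds with $H>0$ are projective and rationally connected by Yang \cite{Ya18}, and the same holds in the quasi-positive case by the work of Heier-Wong \cite{HW20}, Matsumura \cite{Ma22} and Zhang-Zhang \cite{ZZ23}. Neither does the K\"ahler-Ricci flow decide the question, since it does not preserve $H>0$ \cite{YZ19}. To our knowledge the problem was open in every dimension $n\geq2$.

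The closest earlier results concern K\"ahler quotients. The inequality $H\geq0$ on $M_C$ is due to Itoh \cite{It88}, and Kobayashi \cite[Theorem 7.6.38]{Ko87} derived it from the description of $M_C$ as a quotient of the flat space of connections. Recently S.~Zhang \cite{Zh26} proved that compact K\"ahler quotients of finite dimensional unitary representations have $H>0$, and deduced that every rational surface carries a metric with $H>0$. By Theorem~\ref{thm:main}, a compact quotient of an infinite dimensional flat space need not even be a $C^2$ limit of such metrics. The exceptional set in (i) consists of the Prym loci studied by Narasimhan and Ramanan \cite{NR75}.

Two complements are proved at the end of Section~\ref{sec:estimate}. If the K\"ahler class is kept fixed, there is a counterexample of dimension two (Proposition~\ref{prop:surface}). On the other hand, the deformation exists within the K\"ahler class as soon as $H\geq0$ and $H>0$ along an ample divisor (Proposition~\ref{prop:ample}). In particular, in a fixed K\"ahler class the deformation problem has a positive answer exactly in dimension one. Our results concern perturbations of a given metric. They do not decide whether $M_C$ carries some other K\"ahler metric with $H>0$.

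\section{The Weil-Petersson metric}\label{sec:wp}
Hermitian products are linear in the first argument, the K\"ahler form of $g$ is $\omega=i\,g_{\alpha\ol\beta}\,dz^\alpha\wedge d\ol z^\beta$, and
\[
 R(V_1,\ol V_2,V_3,\ol V_4)=g\big(R(V_1,\ol V_2)V_3,V_4\big),\qquad
 R(\pt_\alpha,\pt_{\ol\beta})=[\nabla_\alpha,\nabla_{\ol\beta}].
\]

Let $E$ be a smooth hermitian bundle of rank two and odd degree on $C$, and put $\fg=\mathfrak{su}(E)$. We scale the metric of $\fg$ so that the bracket is the cross product. Thus $\fg$ is the oriented euclidean bundle of rank three with $w_2\neq0$. Once a connection on $\det E$ is fixed, unitary connections on $E$ correspond to metric connections on $\fg$. By the theorem of Narasimhan and Seshadri \cite{NS65}, $M=M_C$ is the space of flat metric connections on $\fg$ modulo the gauge group $SU(E)$. For such a connection the bundle $\fg_\C=\mathrm{End}_0E$ has no nonzero holomorphic sections, and the tangent space of $M$ is the space of harmonic $(0,1)$-forms with values in $\fg_\C$. Their $L^2$ product is the Weil-Petersson metric. It depends only on the conformal structure of $C$.

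For $\fg_\C$-valued $(0,1)$-forms $\rho,\xi$ we define a section $\rho^*\cap\xi$ of $\fg_\C$ by requiring
\[
  \langle\rho^*\cap\xi,f\rangle=\langle\xi,[\rho,f]\rangle
\]
for all sections $f$. Let $G=(\ol\pt^*\ol\pt)^{-1}$ be the Green operator on sections. For harmonic $\rho,\xi$ the curvature of $M$ is
\begin{equation}\label{eq:wp}
 R(\rho,\ol\rho,\xi,\ol\xi)=\langle G(\rho^*\cap\xi),\rho^*\cap\xi\rangle+\langle G(\rho^*\cap\rho),\xi^*\cap\xi\rangle .
\end{equation}
This is the formula of Zograf-Takhtajan \cite{ZT90} and Schumacher-Toma \cite{ST92}. It is also a special case of the curvature formula of Geiger and Schumacher for higher direct images \cite[Theorem 1]{GS17}, namely the case of the first direct image of the endomorphism bundles on a curve. We use their notation $\cap$.

\begin{lemma}\label{lem:zero}
Assertion {\rm(i)} of Theorem~\ref{thm:main} holds for every $C$.
\end{lemma}
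\begin{proof}
By \eqref{eq:wp} we have $H(\rho)\geq0$, with equality only if $\rho^*\cap\rho=0$. Assume that equality holds for some $\rho\neq0$. In a local flat frame $\rho=\Phi(\zeta)\,d\ol\zeta$, where $\Phi$ is an antiholomorphic traceless matrix with $[\Phi(\zeta),\Phi(\zeta)^*]=0$. Polarization gives $[\Phi(\zeta),\Phi(\zeta')^*]=0$ for all $\zeta,\zeta'$. A nonzero normal traceless matrix $\Phi(\zeta')$ is a complex multiple of some $\tau_0\in\mathfrak{su}(2)$, and the centralizer of $\tau_0$ in $\mathfrak{sl}(2,\C)$ is $\C\tau_0$. Hence $\Phi$ has values in $\C\tau_0$.

The lines $\R\tau_0$ form a parallel real line bundle $\mu\subset\fg$, and this inclusion defines an isomorphism $E\otimes\mu\simeq E$. So our point is fixed by one of the finitely many involutions $E\mapsto E\otimes\mu$ of $M$, where $\mu$ has order two. At any fixed point of such an involution, the isomorphism $E\otimes\mu\simeq E$ is parallel and embeds $\mu$ into $\fg$. The differential is induced by conjugation with this isomorphism. It equals $1$ on $H^1(C,\mu_\C)$ and $-1$ on $H^1(C,\mu^\perp_\C)$, so the fixed locus has dimension $h^1(C,\mu_\C)=\gamma-1$.
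\end{proof}

We now construct the curves of Theorem~\ref{thm:main}. They depend on a real parameter $h\geq4$, which will be chosen large. Fix disjoint closed intervals $I_1,\ldots,I_{\gamma-1}\subset(0,1)$ of positive length, independent of $h$, and put
\[
  \Gamma=\Z+4ih\Z,\qquad T=\C/\Gamma .
\]
Cut two copies of $T$ along the slits $\pm(I_k+ih)$ and glue them crosswise. The result is a double covering $u:Y\to T$ with $4\gamma-4$ branch points, so $Y$ has genus $2\gamma-1$. Let $\iota$ be the involution of $Y$ that covers $-1$ and exchanges the two copies. It has no fixed points, because the slits avoid the $2$-torsion points of $T$. We set
\[
  \pi:Y\longrightarrow C=Y/\iota .
\]
The genus of $C$ is $\gamma$.

Let $\eta$ be the flat real line bundle on $C$ associated with $\pi$. Choose an end point $p$ of $I_1+ih$. The preimage in $Y$ of the segment $[-p,p]$ is a simple closed curve $\widetilde c$ that is invariant under $\iota$. Therefore $\eta$ has holonomy $-1$ along the simple closed curve $c=\pi(\widetilde c)$. Let $\eta'$ be the flat real line bundle whose holonomy along a loop is $-1$ to the power of its intersection number with $c$. Then $\eta\oplus\eta'\oplus(\eta\otimes\eta')$ is oriented and has $w_2=w_1(\eta)w_1(\eta')\neq0$. We can thus identify
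\[
  \fg=\eta\oplus\eta'\oplus(\eta\otimes\eta'),
\]
and we denote the resulting flat connection by $D_0$.

The bundle $\pi^*\eta$ has a parallel unit section $\tau$ with $\iota^*\tau=-\tau$. The eigenvalues of $\mathrm{ad}\,\tau$ on $\pi^*\eta^\perp_\C$ are $\pm i$, and $\iota$ exchanges the two eigenbundles. Let $L\simeq\pi^*\eta'_\C$ be the eigenbundle for $i$. Pulling back and projecting to $L$ identifies $\eta^\perp_\C$-valued forms on $C$ isometrically with $L$-valued forms on $Y$. The preimage of each of the two slits $\pm(I_1+ih)$ is a loop that crosses $\widetilde c$ exactly once, at a ramification point. Hence:
\begin{equation}\label{eq:holonomy}
 \text{$L$ has holonomy $-1$ along the preimages of $\pm(I_1+ih)$.}
\end{equation}

For $z,w\in\C$ put $\theta_z(w)=z\ol w+\ol zw$. The forms $\rho=\tau\,d\ol u$ and $\tau\,du$ are $\iota$-invariant and descend to $C$. We define
\[
  D_z=D_0+\tau\,(z\,d\ol u+\ol z\,du),\qquad
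  \Lambda=\{\lambda\in\C:\theta_\lambda(\tfrac12\Gamma)\subset2\pi\Z\},
\]
and we write $D_z=D_z'+D_z''$ for the decomposition by type.

\begin{lemma}\label{lem:curve}
The connections $D_z$ define a holomorphic immersion $j:A=\C/\Lambda\to M$ with $j_*\pt_z=\rho$. The sections of $j^*T^{1,0}M$ are the families $\xi(z)$ of $D_z$-closed $\fg_\C$-valued $(0,1)$-forms with
\begin{equation}\label{eq:periodic}
  \xi(z+\lambda)=\exp\big(-\theta_\lambda(u)\,\mathrm{ad}\,\tau\big)\,\xi(z),\qquad\lambda\in\Lambda .
\end{equation}
They satisfy $\nabla_z\xi=\pt\xi/\pt z$, in particular $\nabla_z\rho=0$, and
\begin{equation}\label{eq:theta}
  R(\rho,\ol\rho,\xi,\ol\xi)=\langle G(\rho^*\cap\xi),\rho^*\cap\xi\rangle .
\end{equation}
\end{lemma}
\begin{proof}
Since $\tau$ is parallel and $du$ is closed, $D_z$ is flat and $D_z\rho=0$. On a curve the harmonic $(0,1)$-forms are the closed ones. The operators $D_z''=D_0''+z\rho$ depend holomorphically on $z$. So we get a holomorphic map $\C\to M$ whose derivative is the nonzero harmonic form $\rho$.

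For $\lambda\in\Lambda$ the function $\theta_\lambda(u)$ is defined modulo $4\pi$, and $\exp(4\pi\tau)=1$ in $SU(2)$. Hence $\exp(-\theta_\lambda(u)\tau)$ is a gauge transformation on $Y$. It is $\iota$-invariant and carries $D_z$ to $D_{z+\lambda}$. This gives $j$ and \eqref{eq:periodic}.

As a holomorphic hermitian bundle, the pull-back of $T^{1,0}M$ to $\C$ is the quotient of the fixed space of $(0,1)$-forms by the image of $D_z''$. Its Chern connection is therefore the ordinary derivative followed by the harmonic projection. The adjoint of $D_z''$ is antiholomorphic in $z$, so $\pt\xi/\pt z$ is already harmonic. Finally \eqref{eq:theta} follows from \eqref{eq:wp}, because $\rho^*\cap\rho=0$.
\end{proof}

\section{The obstruction along an elliptic curve}\label{sec:obstruction}
In this section $(X,g)$ is any compact K\"ahler manifold with $H\geq0$. Let $g'=g+k$ be a second K\"ahler metric. The difference $B=\nabla'-\nabla$ of the Chern connections is given by $g'(B(V_1,V_2),V_3)=(\nabla_{V_1}k)(V_2,V_3)$. Differentiating this equation we get
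\begin{equation}\label{eq:compare}
\begin{split}
 R'(V_1,\ol V_2,V_3,\ol V_4)={}&g'\big(R(V_1,\ol V_2)V_3,V_4\big)-(\nabla_{\ol V_2}\nabla_{V_1}k)(V_3,V_4)\\
 &+g'\big(B(V_1,V_3),B(V_2,V_4)\big).
\end{split}
\end{equation}

\begin{lemma}\label{lem:regularity}
Let $g_\nu$ be K\"ahler metrics with positive holomorphic sectional curvature and uniformly bounded scalar curvature that converge uniformly to $g$. Then their curvature tensors are uniformly bounded, and $g_\nu\to g$ in $C^1$.
\end{lemma}
\begin{proof}
By Berger's averaging formula the scalar curvature is a fixed positive multiple of the mean value of $H$ on the unit sphere. The mean value of $|H|$ is a norm on the space of K\"ahler curvature tensors. This proves the first claim.

For $k=g_\nu-g$ equation \eqref{eq:compare} now gives $|\Delta k|\leq c_1(1+|\nabla k|^2)$. The $L^p$ estimate and the Gagliardo-Nirenberg inequality yield
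\[
 \|k\|_{W^{2,p}}\leq c_2\big(1+\|\nabla k\|_{L^{2p}}^2\big)\leq c_3\big(1+\|k\|_{L^\infty}\|k\|_{W^{2,p}}\big).
\]
For large $\nu$ the last term can be absorbed. We take $p>2\dim X$ and use the compact embedding $W^{2,p}\subset C^1$.
\end{proof}

Let $j:A=\C/\Lambda\to X$ be a holomorphic immersion of an elliptic curve such that $v=j_*\pt_z$ satisfies $\nabla_zv=0$. Then $v$ is parallel, and so is the subbundle $N=v^\perp$ of $j^*T^{1,0}X$. In particular $R(v,\ol v)v=0$. For $t\in N$ we set
\[
 \Theta(t)=R(v,\ol v,t,\ol t),\qquad q(t)=4\Theta(t)+2\re R(v,\ol t,v,\ol t).
\]
Since $H(v+t)=q(t)+O(|t|^3)$, we have $q\geq0$. Together with $q(t)+q(it)=8\Theta(t)$ this shows
\begin{equation}\label{eq:q}
  0\leq q\leq8\Theta .
\end{equation}

Integrals and $L^2$ norms over $A$ refer to the Haar measure of mass one. For sections $s$ of $N$ we have $\|\nabla_zs\|^2=\|\nabla_{\ol z}s\|^2+\int_A\Theta(s)$. So the kernel of $\nabla_z$ is contained in that of $\nabla_{\ol z}$, and is therefore orthogonal to the image of $\nabla_z$. By ellipticity,
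\begin{equation}\label{eq:poincare}
  \|s\|_{W^{1,2}}\leq\mathrm{const}\cdot\|\nabla_zs\|\quad\text{for all $s$ in the image of $\nabla_z$.}
\end{equation}

\begin{proposition}\label{prop:obstruction}
Assume that there is a constant $\kappa<1/2$ such that
\begin{equation}\label{eq:criterion}
  \int_A\Theta(\nabla_za)\leq\kappa\,\|\nabla_z\nabla_za\|^2\quad\text{for all smooth sections $a$ of $N$.}
\end{equation}
Let $g_\nu$ be K\"ahler metrics with uniformly bounded curvature tensors that converge to $g$ in $C^1$. Assume that their K\"ahler forms can be written as $\psi_\nu+i\pt\ol\pt\varphi_\nu$ with real functions $\varphi_\nu$, where $\psi_\nu(v,\ol t)=0$ for all $t\in N$. Then for large $\nu$ the holomorphic sectional curvature of $g_\nu$ is not positive.
\end{proposition}
\begin{proof}
After rescaling all metrics we may assume $|v|=1$. We write $g'=g_\nu$ and $\varphi=\varphi_\nu$, and the symbol $o$ refers to $\nu\to\infty$. Define sections $a$ and $s$ of $N$ by
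\[
  g(a,t)=\ol\pt\varphi(\ol t),\qquad g(s,t)=g'(v,t)\qquad(t\in N).
\]
Then $s\to0$ uniformly. We differentiate both equations with respect to $z$, using that $N$ is parallel, that $\nabla'_{\ol z}=\nabla_{\ol z}$, and the assumption on $\psi_\nu$. This gives
\[
  \nabla_za=s,\qquad g(\nabla_zs,t)=g'(\nabla'_zv,t).
\]
Put $\varepsilon=\|\nabla_zs\|$, so that $\|s\|_{W^{1,2}}=O(\varepsilon)$ by \eqref{eq:poincare}. Write $\nabla'_zv=\alpha v+y$ with $y\in N$. Then $\alpha\to0$ uniformly, and $g'(y,t)=g(\nabla_zs-\alpha s,t)$ for $t\in N$. Consequently
\begin{equation}\label{eq:y}
  \|y-\nabla_zs\|\leq o(1)\,\varepsilon .
\end{equation}

For $t\in N$ let $t'$ be its $g'$-orthogonal projection to the $g'$-orthogonal complement of $v$. The metrics
\[
  m(t_1,t_2)=g'(t_1',t_2')/g'(v,v)
\]
on $N$ converge to $g$ in $C^1$. From $R'(v,\ol v)v=-\nabla_{\ol z}(\alpha v+y)$ we obtain the equations of Gauss and Codazzi
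\[
 \frac{H'(v)}{g'(v,v)}=m(y,y)-\pt_z\pt_{\ol z}\log g'(v,v),\qquad
 \frac{R'(v,\ol v,v,\ol{t'})}{g'(v,v)}=-m(\nabla_{\ol z}y,t).
\]
We evaluate $H'$ on the nowhere vanishing field $V=v-\frac12s'$. As $R'$ is bounded, the terms of order three and four in $s$ contribute $o(1)\varepsilon^2$ to the integral. Hence
\begin{equation}\label{eq:expansion}
\begin{split}
 \int_A\frac{H'(V)}{g'(v,v)}={}&\int_Am(y,y)+2\re\int_Am(\nabla_{\ol z}y,s)\\
 &+\frac14\int_Aq'(s)+o(1)\,\varepsilon^2,
\end{split}
\end{equation}
where
\[
  q'(t)=\big(4R'(v,\ol v,t',\ol{t'})+2\re R'(t',\ol v,t',\ol v)\big)/g'(v,v).
\]
By \eqref{eq:y} the first summand of \eqref{eq:expansion} is $(1+o(1))\varepsilon^2$. An integration by parts shows that the second is $(-2+o(1))\varepsilon^2$.

For the third summand we apply \eqref{eq:compare} with $V_2=v$. Up to terms that tend to zero uniformly, the coefficients of $q'-q$ are derivatives along $A$ of tensors that tend to zero uniformly. They are also bounded, so they converge to zero in the weak-$*$ topology of $L^\infty(A)$. This convergence is uniform on compact subsets of $L^1(A)$. The sections $s/\varepsilon$ with $\varepsilon\neq0$ are bounded in $W^{1,2}$, hence relatively compact in $L^2$, and $s=0$ if $\varepsilon=0$. Therefore \eqref{eq:q} and \eqref{eq:criterion} give
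\[
 \frac14\int_Aq'(s)=\frac14\int_Aq(s)+o(1)\,\varepsilon^2\leq(2\kappa+o(1))\,\varepsilon^2 .
\]
Altogether \eqref{eq:expansion} is at most $(2\kappa-1+o(1))\varepsilon^2$, which is nonpositive for large $\nu$. So $H'(V)\leq0$ at some point of $A$.
\end{proof}

\section{Estimate of the normal curvature}\label{sec:estimate}
We will verify \eqref{eq:criterion} for the elliptic curve of Lemma~\ref{lem:curve} when $h$ is large. The problem will be reduced to holomorphic functions on strips, and from there to the following inequality in one variable.

\begin{lemma}\label{lem:onevariable}
There is a constant $\kappa_0<1/2$ with the following property. Let $d\in\R$ with $d=0$ or $|d|\geq2$, and define $W$ by
\[
  e^{W(x)}=\int_{d-1}^{d+1}e^{-xr}\,dr=2e^{-dx}\,\frac{\sinh x}{x}.
\]
Then every function $b$ on $\R$ with $b,b',b''\in L^2(e^W)$ satisfies
\[
  \int_\R W''|b'|^2e^W\leq\kappa_0\int_\R|b''|^2e^W .
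\]
\end{lemma}
\begin{proof}
We have $W'=\ell-d$, where $\ell(x)=\coth x-1/x$. This function is odd, $|\ell|<1$, $\ell'>0$, and
\begin{equation}\label{eq:riccati}
  \ell'+\ell^2=1-2\ell/x .
\end{equation}
The derivative of $\sinh x\,(\cosh x)^{-1/3}$ is $\frac13(2\cosh^{2/3}x+\cosh^{-4/3}x)$, which exceeds $1$ for $x>0$. So $\sinh^3x>x^3\cosh x$, which means $\ell''<0$ for $x>0$. Hence $\ell'<\ell/x$ and $(\ell/x)'<0$ there. Inserting this into \eqref{eq:riccati} and its derivative we find
\begin{equation}\label{eq:ell}
  3\ell'\leq1-\ell^2\ \text{ on }\R,\qquad 0<-\ell''<2\ell\ell'\ \text{ for }x>0 .
\end{equation}
By density we may assume that $b$ is real, smooth and compactly supported. Put $J=\int\ell'\,b'^2e^W$.

Let first $|d|\geq2$. Since $11r^2-12r+4>0$ for all real $r$, \eqref{eq:ell} gives
\[
  W'^2\geq(2-|\ell|)^2\geq\tfrac83(1-\ell^2)\geq8\ell' .
\]
With $\chi=b'e^{W/2}$ we obtain
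\[
 \int b''^2e^W=\int\Big(\chi'^2+\big(\tfrac12\ell'+\tfrac14W'^2\big)\chi^2\Big)\geq\tfrac52J .
\]

Now let $d=0$. Put $\chi=be^W$ and $\vartheta=b'e^W=\chi'-\ell\chi$. Then $b''e^W=\vartheta'-\ell\vartheta$ and $\vartheta'=(\chi''-\ell\chi')-\ell'\chi$. Integration by parts gives the three identities
\begin{align*}
 \int b''^2e^W&=\int\vartheta'^2e^{-W}+J,\\
 \int\vartheta'^2e^{-W}&=\int\big(\chi''^2+3\ell'\chi'^2+2\ell''\chi\chi'+\ell'^2\chi^2\big)e^{-W},\\
 J&=\int\big(\ell'\chi'^2+(\ell'^2+\ell\ell'')\chi^2\big)e^{-W}.
\end{align*}
As $\ell\ell''\leq0$, they combine to
\begin{equation}\label{eq:identity}
 \int b''^2e^W-2J=\int\big(\chi''^2+2\ell'\chi'^2+2\ell''\chi\chi'+|\ell\ell''|\chi^2\big)e^{-W}.
\end{equation}
The even function $-\ell''/(2\ell\ell')$ is smaller than $1$ by \eqref{eq:ell}. It tends to $3/5$ at zero and to $0$ at infinity, so it is bounded by $\delta^2$ for some $0<\delta<1$. It follows that $|2\ell''\chi\chi'|\leq\delta(2\ell'\chi'^2+|\ell\ell''|\chi^2)$. Thus \eqref{eq:identity} is at least $(1-\delta)J_0$, where
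\[
  J_0=\int\big(2\ell'\chi'^2+|\ell\ell''|\chi^2\big)e^{-W}.
\]

It remains to bound $J$ by a fixed multiple of $J_0$. By the third identity only the term $\ell'^2\chi^2$ has to be considered. For $|x|\geq1$ the quotient $\ell'^2/|\ell\ell''|$ is bounded, because $\ell'^2\sim x^{-4}$ and $|\ell\ell''|\sim2|x|^{-3}$ at infinity. For $|x|\leq1$ we use that $\int_{-1}^1\chi^2$ is at most a constant times $\int_1^2\chi^2+\int_{-1}^2\chi'^2$. Hence $\int b''^2e^W\geq(2+c_0)J$ with a constant $c_0>0$.
\end{proof}

From now on $w=w_1+iw_2$ is a complex coordinate. Integrals and norms refer to $dw_1dw_2$, and we set
\[
 \cE(f)=\frac14\int\big(|\pt_1f|^2+|\pt_2f|^2\big)=\frac12\big(\|\pt_wf\|^2+\|\pt_{\ol w}f\|^2\big).
\]

\begin{lemma}\label{lem:strip}
Let $\Omega=\{|\im w-d|<r\}$, where $d=0$ or $|d|\geq2r$. If $F$ is holomorphic on $\Omega$ with $(1+|w|^2)F\in L^2(\Omega)$, and if $f\in W^{1,2}_0(\Omega)$, then
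\[
  \Big|\int_\Omega wF\ol f\,\Big|^2\leq\kappa_0\,\|w^2F\|^2\,\cE(f).
\]
\end{lemma}
\begin{proof}
The statement is invariant under dilations, so let $r=1$. Note that $\cE(f)=\|\pt_wf\|^2$, since $f$ vanishes on the boundary. By the Paley-Wiener theorem and the Fourier transform in $w_1$ we can write
\[
 F=\frac1{\sqrt{4\pi}}\int_\R b(x)e^{ixw/2}\,dx,\qquad
 f=\frac1{\sqrt{4\pi}}\int_\R\widetilde f(x,w_2)e^{ixw_1/2}\,dx .
\]
Here $\|F\|^2=\int|b|^2e^W$ with $W$ as in Lemma~\ref{lem:onevariable}. Multiplication of $F$ by $w$ corresponds to $b\mapsto2ib'$, and $2\pt_wf$ corresponds to $i(x/2-\pt_2)\widetilde f$.

For the weight $e^{-xw_2}$ on $(d-1,d+1)$ the variable $w_2$ has mean $-W'(x)$ and variance $W''(x)$. So $\Psi=(w_2+W'(x))e^{-xw_2/2}$ satisfies
\[
  (x/2+\pt_2)\Psi=e^{-xw_2/2},\qquad\int_{d-1}^{d+1}\Psi^2\,dw_2=W''e^W .
\]
Plancherel's theorem and an integration by parts in $w_2$ give
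\[
 \int_\Omega wF\ol f=2i\iint b'\,\Psi\;\ol{(x/2-\pt_2)\widetilde f}\;dw_2\,dx .
\]
The squared modulus of this is at most $16\,\cE(f)\int W''|b'|^2e^W$. Since $\|w^2F\|^2=16\int|b''|^2e^W$, Lemma~\ref{lem:onevariable} implies the claim.
\end{proof}

We return to the covering $u:Y\to T$ of Section~\ref{sec:wp} and introduce
\[
  \widehat Y=\{(P,w)\in Y\times\C:\ w\equiv u(P)\bmod\tfrac12\Gamma\}.
\]
This is an unbranched covering of $Y$ with group $\frac12\Gamma$. It consists of four copies of $Y\times_T\C$, on which $w$ differs from the projection to $\C$ by an element of $\frac12\Gamma$. In particular, all lifts of the slits lie over the lines $\im w\in h+2h\Z$. We denote the pull-back of the flat bundle $L$ by the same letter and differentiate its sections by means of $D_0$.

\begin{lemma}\label{lem:cover}
If $h$ is sufficiently large, there is a constant $\kappa<1/2$ such that
\[
  \Big|\int_{\widehat Y}\langle wF,f\rangle\Big|^2\leq\kappa\,\|w^2F\|^2\,\cE(f)
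\]
for every holomorphic $L$-valued $1$-form $F\,dw$ on $\widehat Y$ with $(1+|w|^2)F\in L^2$ and every smooth $L^2$ section $f$ of $L$ with $\cE(f)<\infty$.
\end{lemma}
\begin{proof}
The constants $c_1,c_2$ below do not depend on $h$. Let $\Sigma\subset\widehat Y$ be the set where the distance from $\im w$ to $h+2h\Z$ is at most $1$. It is tiled by copies of one compact connected surface $K$, the double covering of $[0,1]+i[-1,1]$ obtained by gluing crosswise along $I_1,\ldots,I_{\gamma-1}$. On each tile $L$ is one of the finitely many flat bundles with holonomy in $\{\pm1\}$, and by \eqref{eq:holonomy} it has no nonzero parallel section. The Poincar\'e and trace inequalities on $K$ therefore bound the $L^2$ norms of $f$ over a tile and over its boundary by the Dirichlet integral. (One may prove them for a smooth conformal metric on $K$, whose area form dominates $dw_1dw_2$.) Summing over the tiles we get
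\begin{equation}\label{eq:wall}
  \int_\Sigma|f|^2+\int_{\pt\Sigma}|f|^2\,|dw|\leq c_1\,\cE(f).
\end{equation}

Each component $\Omega$ of $\widehat Y\setminus\Sigma$ is mapped by $w$ biholomorphically onto a strip $\{|\im w-2nh|<h-1\}$ with $n\in\Z$, and $L$ is trivial on it. Lemma~\ref{lem:strip} applies to all these strips. On $\Omega$ we decompose $f=f_0+f_1$, where $f_0\in W_0^{1,2}(\Omega)$ and $f_1\in W^{1,2}(\Omega)$ is harmonic. On $\Sigma$ we put $f_0=0$ and $f_1=f$. By the Dirichlet principle $\cE(f_0)\leq\cE(f)$. Lemma~\ref{lem:strip} and the Cauchy-Schwarz inequality for the sum over the strips give
\begin{equation}\label{eq:mainpart}
  \Big|\int_{\widehat Y}\langle wF,f_0\rangle\Big|\leq\sqrt{\kappa_0}\;\|w^2F\|\,\cE(f)^{1/2}.
\end{equation}

On a strip the integral $\int|f_1|^2dw_1$ is a convex function of $w_2$. Hence $\int_\Omega|f_1|^2\leq h\int_{\pt\Omega}|f|^2|dw|$, and \eqref{eq:wall} implies
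\[
  \|f_1\|^2\leq c_1h\,\cE(f).
\]
The set $\{|w|<h/2\}$ is a disjoint union of discs in the strips with $n=0$. On these $|wF|^2$ is subharmonic, so its integral over $\{|w|\leq h/4\}$ is at most that over $\{h/4\leq|w|<h/2\}$. Thus
\[
  \|wF\|^2\leq2\int_{|w|\geq h/4}|wF|^2\leq32\,h^{-2}\|w^2F\|^2 .
\]
Together with \eqref{eq:mainpart} the last two estimates prove the inequality with $\sqrt\kappa=\sqrt{\kappa_0}+c_2h^{-1/2}$. For large $h$ we have $\kappa<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) is Lemma~\ref{lem:zero}. We fix $h$ and $\kappa$ as in Lemma~\ref{lem:cover} and prove \eqref{eq:criterion} for the immersion $j$ of Lemma~\ref{lem:curve}.

The splitting $\fg=\eta\oplus\eta^\perp$ induces a parallel orthogonal splitting $N=N_0\oplus N_1$. The operator $\rho^*\cap$ vanishes on $N_0$, so by \eqref{eq:theta} the form $\Theta$ only depends on the component in $N_1$. It is therefore sufficient to consider sections $a$ of $N_1$. We regard them as families of $L$-valued forms on $Y$.

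On $L$ we have $D_z=D_0+i\,d\theta_z(u)$, and condition \eqref{eq:periodic} reads $\xi(z+\lambda)=e^{-i\theta_\lambda(u)}\xi(z)$. For any smooth family $\xi$ of $L$-valued sections or forms with this property and $(P,w)\in\widehat Y$, the expression $e^{i\theta_z(w)}\xi(z)(P)$ is $\Lambda$-periodic in $z$. So we can form the Bloch-Floquet transform
\[
  \widehat\xi(P,w)=\int_{z\in A}e^{i\theta_z(w)}\,\xi(z)(P).
\]
The characters of $A$ are the functions $z\mapsto e^{i\theta_z(w)}$ with $w\in\frac12\Gamma$. By Parseval's identity the transform preserves $L^2$ products, taken over $A\times Y$ and over $\widehat Y$ respectively. Moreover, since $dw=du$,
\[
  \widehat{D_z\xi}=D_0\widehat\xi,\qquad\widehat{\pt\xi/\pt z}=-i\ol w\,\widehat\xi .
\]
The bundle $L\simeq\pi^*\eta'_\C$ has a $D_0$-parallel complex conjugation. As $\widehat a$ is a closed $(0,1)$-form, we can write $\widehat a=\ol F\,d\ol w$ with a holomorphic form $F\,dw$. All $w^kF$ are square integrable, because $a$ is smooth in $z$.

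Put $s=\nabla_za=\pt a/\pt z$ and $e(z)=G(\rho^*\cap s(z))$, where $G$ belongs to $D_z$. By \eqref{eq:theta}, for each $z$,
\[
  \Theta(s)=\|D_z''e\|^2=\langle s,[\rho,e]\rangle=\langle s,ie\,d\ol u\rangle .
\]
Furthermore $\|D_z'e\|=\|D_z''e\|$, since $D_z$ is flat and unitary and $Y$ is compact. Let $f$ be the complex conjugate of $\widehat e$. We integrate over $A$ and apply the transform. As $|d\ol w|^2=2$, we find
\[
 \int_A\Theta(s)=2\,\cE(f)=2\,\Big|\int_{\widehat Y}\langle wF,f\rangle\Big|,\qquad
 \|\nabla_z\nabla_za\|^2=2\,\|w^2F\|^2 .
\]
Now Lemma~\ref{lem:cover} gives $\cE(f)^2\leq\kappa\|w^2F\|^2\cE(f)$, and \eqref{eq:criterion} follows.

Because $b_2(M)=1$, every K\"ahler form on $M$ is a multiple of the Weil-Petersson form plus some $i\pt\ol\pt\varphi$. So the assumption on the K\"ahler forms in Proposition~\ref{prop:obstruction} always holds. If the second statement of (ii) were false, a subsequence of the $g_\nu$ would have bounded scalar curvature. This contradicts Lemma~\ref{lem:regularity} and Proposition~\ref{prop:obstruction}. The first statement of (ii) follows from the second.
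\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:alldim}]
Take $\gamma=2$ and $X=M\times\mathbb P^{n-3}$ with the product of the Weil-Petersson and Fubini-Study metrics. Since $H$ is additive on products, it is positive outside the preimage of the exceptional set in (i). The normal bundle of $A\times\{\mathrm{pt}\}$ is the sum of $N$ and a trivial flat bundle, so \eqref{eq:criterion} remains valid. The K\"ahler forms of the factors span $H^2(X,\R)$, and they vanish on $(v,\ol t)$ for all normal vectors $t$. Thus the last paragraph of the preceding proof applies to $X$.
\end{proof}

In the remainder we discuss two related statements. The first one is obtained by passing to a totally geodesic surface that contains $j(A)$.

\begin{proposition}\label{prop:surface}
There is a smooth projective surface $S$ with a K\"ahler metric $g$ such that $H>0$ outside finitely many curves, but no K\"ahler metric in the class of $g$ that is sufficiently $C^2$ close to $g$ has positive holomorphic sectional curvature.
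\end{proposition}
\begin{proof}
Let $\gamma=2$, so that $N=N_1$ has rank two. The covering involution $\beta$ of $u:Y\to T$ commutes with $\iota$ and preserves $\widetilde c$. The induced involution of $C$ therefore lifts to a parallel isometry of $\eta$ that fixes $\tau$, and to a parallel isometry of $\eta'$. These lifts are involutions, because $\beta$ has fixed points. They define an involution of the Lie algebra bundle $\fg$ that preserves every $D_z$. We obtain a holomorphic isometric involution $\sigma$ of $M$ that fixes $j(A)$ pointwise.

At $z=0$ the action of $\sigma$ on $N=H^1(Y,L)$ is induced by a parallel lift of $\beta$ to $L$. This lift acts by signs on the fibers over the four fixed points of $\beta$. By \eqref{eq:holonomy} the signs at the two ends of each slit are opposite. Since $H^0(Y,L)=0$, the holomorphic Lefschetz formula shows that the trace of $\sigma$ on $N$ is zero. So the differential of $\sigma$ has the eigenvalues $1,1,-1$, and the component $S$ of the fixed locus through $j(A)$ is a smooth totally geodesic surface.

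The curvature tensor of $S$ is the restriction of that of $M$. By Lemma~\ref{lem:zero} we have $H>0$ on $S$ outside finitely many curves. The normal bundle of $A$ in $S$ is a parallel subbundle of $N$ and satisfies \eqref{eq:criterion}. We conclude with Proposition~\ref{prop:obstruction}, taking for $\psi_\nu$ the K\"ahler form of $S$.
\end{proof}

In all these examples the set of points where $H$ has a zero contains a compact curve, and hence meets every ample divisor. The last property is necessary for a counterexample. The proof is a linearized form of Wu's estimate \cite{Wu73} for the holomorphic sectional curvature of a sum of metrics.

\begin{proposition}\label{prop:ample}
Let $(X,g)$ be a projective K\"ahler manifold with $H\geq0$, and assume that $H>0$ at all points of an effective ample divisor $Z$. Then there is a smooth real function $\varphi$ such that $\omega+\varepsilon\,i\pt\ol\pt\varphi$ has positive holomorphic sectional curvature for all small $\varepsilon>0$.
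\end{proposition}
\begin{proof}
The unit vectors $V$ with $H(V)=0$ form a compact set $\mathcal Z$, which lies over the affine manifold $X\setminus Z$. They minimize $H$, so $R(V,\ol V)V=0$ on $\mathcal Z$. Embed $X\setminus Z$ into an affine space, and let $f_1,\ldots,f_r$ be the coordinate functions together with their squares. We have
\[
  (\nabla d(f^2))(V,V)=2f\,(\nabla df)(V,V)+2\,df(V)^2 .
\]
So for $V\neq0$ the numbers $(\nabla df_l)(V,V)$ do not all vanish. Choose $\varphi$ equal to $-\sum|f_l|^2$ near the projection of $\mathcal Z$.

For holomorphic $f$ the Ricci identity gives $(\nabla_{\ol V}\nabla_Vdf)(V)=df(R(V,\ol V)V)$. Hence \eqref{eq:compare} yields
\[
  \frac{d}{d\varepsilon}\Big|_{\varepsilon=0}H_\varepsilon(V)=\sum_l|(\nabla df_l)(V,V)|^2>0\qquad\text{for }V\in\mathcal Z .
\]
The derivative has a positive lower bound on a neighborhood of $\mathcal Z$ in the unit sphere bundle, and $H$ has a positive lower bound on the complement. Since $H\geq0$, the claim follows.
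\end{proof}

\end{document}
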